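# A short proof of the gluing and stick-breaking constructions of critical random graph components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry, Broutin and Goldschmidt proved that a component of the scaling limit of the critical Erdős–Rényi graph can be built by gluing Brownian trees along a random cubic kernel, and also by stick-breaking. We prove both results by checking that all three spaces have the same finite-dimensional marginals. The inputs are Aldous's formula for the marginals of the ordinary Brownian tree and the additivity of Brownian hitting times. The proof uses no urns, no martingales and no results on finite random graphs.

## 1. The theorem

Graphs are finite and connected, and may have loops and multiple edges. The *surplus* of a graph is $|E|-|V|+1$. Isomorphisms act on half-edges, so reversing a loop is a nontrivial automorphism.

The Brownian continuum random tree (CRT) is the real tree $\mathcal T$ coded by $2\mathbf e$, where $\mathbf e$ is a standard Brownian excursion. It has a root $\rho$ and a mass measure $\mu$. A CRT *of mass $a$* is obtained by multiplying distances by $\sqrt a$ and the measure by $a$.

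### The three spaces

**The limit component $\mathcal G_k$** [1, 2]. Let $\tilde{\mathbf e}$ have density proportional to $\exp(\int_0^1\mathbf e)$ with respect to the law of $\mathbf e$. Let $\mathcal P$ be a Poisson process of rate $1/2$ under the graph of $2\tilde{\mathbf e}$. In the tree coded by $2\tilde{\mathbf e}$, each point $(t,h)\in\mathcal P$ identifies the point coded by $t$ with its ancestor at height $h$. The resulting space, conditioned on $|\mathcal P|=k$, is $\mathcal G_k$.

The Poisson factor $\exp(-\int_0^1\tilde{\mathbf e})$ cancels the tilt. So, writing $\lambda_x$ for the unnormalised length measure on the path from $\rho$ to $x$, the definition reads

$$
\mathbb E\,F(\mathcal G_k)=\frac1{Z_k}\,\mathbb E\int F\big(\mathcal T/\{x_i\sim y_i,\ i\le k\}\big)\prod_{i=1}^k\mu(dx_i)\,\lambda_{x_i}(dy_i), \tag{1}
$$

where $Z_k=\mathbb E[(\int_0^1 2\mathbf e)^k]$.

For the next two constructions, let $H$ be a graph with $m\ge2$ edges, oriented arbitrarily.

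**The glued space $\mathrm{Glue}(H)$.** Sample $(X_e)_{e\in E(H)}\sim\mathrm{Dirichlet}(\frac12,\dots,\frac12)$. Given $X$, take independent CRTs $T_e$ of masses $X_e$. Replace each edge $e$ by $T_e$, using as its two ends the root of $T_e$ and a point sampled from its normalised mass measure.

**The stick-breaking space $\mathrm{Stick}(H)$.** Let $\Gamma$ be Gamma distributed with shape $(m+1)/2$ and rate $1/2$. Independently, let $(Y_e)\sim\mathrm{Dirichlet}(1,\dots,1)$. Let $S_0$ be $H$ with edge lengths $\sqrt\Gamma\,Y_e$. Put $C_0=\sqrt\Gamma$, and let $C_1<C_2<\cdots$ be a Poisson process of intensity $t\,dt$ on $(C_0,\infty)$. Form $S_n$ by attaching a segment of length $C_n-C_{n-1}$ at a uniform point of $S_{n-1}$, and label its tip $n$. Then $\mathrm{Stick}(H)$ is the completion of $\bigcup_nS_n$.

We apply these constructions to the following graphs. Let $K_1$ be the lollipop: a loop, together with an edge leading from it to a leaf labelled $\rho$. For $k\ge2$, let $K_k$ be a random connected cubic graph on $\{1,\dots,2k-2\}$ with

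$$
\mathbb P(K_k=K)\ \propto\ \Big(2^{\mathrm{loops}(K)}\prod_{e}\mathrm{mult}(e)!\Big)^{-1}. \tag{2}
$$

The product is over classes of parallel edges. This graph has $3k-3$ edges.

### Statement

The *core* of $\mathcal G_k$ is the union of the simple paths whose endpoints lie on cycles. The rest of the space consists of trees hanging from the core. For $k\ge2$, the branch points of the core and the arcs between them form the *kernel*.

A *vertex tree* is a kernel vertex with everything that hangs from it. An *edge tree* is an arc with everything that hangs from its interior. It carries its own tree metric, and its two ends are kept distinct even if the arc is a loop. We number the kernel vertices, and order and orient its edges, uniformly at random.

**Theorem** (Addario-Berry, Broutin and Goldschmidt [1]). *For every $k\ge1$,*

$$
\mathcal G_k\ \overset d=\ \mathrm{Glue}(K_k)\ \overset d=\ \mathrm{Stick}(K_k)
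$$

*as compact metric measure spaces. The measure on the last space is the weak limit of the empirical measures of the tips, which exists almost surely.*

*For $k\ge2$, the following hold in $\mathcal G_k$.*

- *(a) The kernel is cubic and has law (2).*
- *(b) The vertex trees have mass zero.*
- *(c) Given the kernel, the masses of the edge trees are $\mathrm{Dirichlet}(\frac12,\dots,\frac12)$.*
- *(d) Given the kernel and these masses, the edge trees are independent CRTs of those masses.*
- *(e) The ends of each edge tree are two independent samples from its normalised mass measure.*
- *(f) Given the kernel, its $m=3k-3$ edge lengths are distributed as $(\sqrt\Gamma\,Y_e)$. They are also distributed as $(\xi_e\sqrt{X_e})$, where the $\xi_e$ are i.i.d. Rayleigh variables independent of $X$.*

*For $k=1$, the length of the cycle is distributed as $|N(0,1)|$.*

This contains Theorems 4, 6 and 8 and Corollary 7 of [1], and hence both construction procedures given there. The case $k=0$ is Aldous's CRT. Other total masses follow by Brownian scaling.

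### Previous proofs, and what is new

The proof in [1] runs through eleven lemmas. It obtains the kernel law from finite random graphs, using the scaling limit theorem of [2] and results of Janson, Knuth, Łuczak and Pittel [9] and of Łuczak, Pittel and Wierman [11]. It then derives the gluing construction from stick-breaking, by means of a continuous urn, an embedded Pólya urn, martingale convergence and a decoupling argument.

Goldschmidt, Haas and Sénizergues [7] prove analogues for stable graphs, using Marchal's algorithm, scaling limits of the discrete marginals, and urns. They also record the law of the rooted Brownian kernel. Another route, mentioned in [1], is to decompose a finite graph along its kernel and pass to the limit. Identifying that limit with $\mathcal G_k$ requires an invariance principle as in [2]. The survey [3] presents both descriptions of the limit and calls their equivalence "far-from-obvious".

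What is new here is the proof, and specifically two steps.

1. **The urn analysis is replaced by one convolution (Lemma 1).** We start from the glued space and compute its marginals directly, so no limit needs to be decomposed into independent pieces.
2. **The random graph input is replaced by an exact count (Lemmas 3 and 4).** The combinatorial type of the identifications in (1) is uniform. Every possible rooted kernel can be cut open into such a type in exactly $2^k$ ways.

Several ingredients come from earlier work. Lemma 2 is Aldous's induction [4, Lemma 21]. Lemma 3 shortens the density calculations of [1], while keeping track of the constant across shapes. The count in Lemma 4 is a version of the bijection of Bodini, Gardy and Jacquot [6] between trivalent maps and linear lambda terms, and our induction follows Zeilberger's treatment [14]. The role of hitting times in Brownian forests is classical [13], and doubly marked Brownian trees placed on the edges of a cubic graph also occur for random maps [12]. All four lemmas are proved in full below.

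## 2. Tools and notation

Put

$$\varphi(s)=se^{-s^2/2}.$$

For a vector $\ell$ of edge lengths, $|\ell|$ denotes their sum. A *binary tree* has labelled leaves and unlabelled internal vertices of degree three, with no planar order. We use two classical facts.

**(A) Marginals of the CRT** (Aldous [4, Lemma 21 and Corollary 22]; see also Le Gall [10]). Almost surely, $\mathcal T$ is compact, $\rho$ is a leaf, and $\mu$ is nonatomic, has full support and is carried by the leaves. The root and $n\ge1$ independent samples from $\mu$ span a binary tree with these $n+1$ leaves and $2n-1$ edges. For each such binary tree $t$,

$$\mathbb P(\text{shape}=t,\ \text{lengths}\in d\ell)=\varphi(|\ell|)\,d\ell .$$

**(B) Hitting times.** The first time Brownian motion hits $s>0$ has density

$$p_s(a)=\frac{s}{\sqrt{2\pi a^3}}\,e^{-s^2/(2a)}=\frac{\varphi(s/\sqrt a)}{\sqrt{2\pi}\;a}.$$

By the strong Markov property, $p_s*p_{s'}=p_{s+s'}$.

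We also use an elementary observation.

**(S) Subdivision.** Cutting an edge of length $l$ at position $u\in(0,l)$ is the change of variables $(l,u)\mapsto(u,l-u)$. It maps onto $(0,\infty)^2$ and preserves both Lebesgue measure and total length.

**Extensions.** An *$n$-extension* of $H$ is specified as follows. Distribute the labels $1,\dots,n$ among the edges of $H$. Then replace each edge $e$ by a binary tree whose leaves are the labels given to $e$ and the two ends of $e$. The two ends count as different leaves even when $e$ is a loop.

To *graft* a leaf on an edge is to subdivide the edge and join the leaf to the new vertex. Removing the leaves $n,n-1,\dots,1$ in turn shows that each $n$-extension arises from exactly one sequence of $n$ graftings.

Define a measure $\Lambda_H^n$ by

$$
\int f\,d\Lambda_H^n=\sum_{n\text{-extensions }H'\text{ of }H}\ \int_{(0,\infty)^{E(H')}}f(H',\ell)\,\varphi(|\ell|)\,d\ell .
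$$

Here $(H',\ell)$ is a graph with edge lengths, taken up to isomorphisms that preserve lengths and leaf labels. Different extensions contribute separate terms even if they are isomorphic. The measure depends only on $n$ and the isomorphism class of $H$.

Finally, let $c_m=\int_{(0,\infty)^m}\varphi(|\ell|)\,d\ell$.

## 3. The three spaces have the same density

Sample points $v_1,v_2,\dots$ independently from the mass measure of $\mathrm{Glue}(H)$, and label $v_j$ by $j$. In each $T_e$, take the subtree spanned by its two ends and by those of $v_1,\dots,v_n$ that it contains. Let $R_n$ be the union of these subtrees.

**Lemma 1.** *For every $n\ge0$, the graph $R_n$ has law $\Lambda_H^n/c_m$.*

*Proof.* By (A), the shape of $R_n$ is an $n$-extension of $H$. Fix one, and suppose it gives $n_e$ labels to the edge $e$. Then $e$ is replaced by $2n_e+1$ edges. Write $s_e$ for their total length.

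The Dirichlet density of $X$ at $a$ is $b_m\prod_e a_e^{-1/2}$, for a constant $b_m$. Given $X=a$, the samples fall in the prescribed trees with probability $\prod_e a_e^{n_e}$. Given this event too, the $T_e$ are still independent CRTs, and $T_e$ carries $n_e+1$ independent sample points, one of which is its second end. By (A) and scaling, the prescribed subtree of $T_e$ has density $a_e^{-(2n_e+1)/2}\varphi(s_e/\sqrt{a_e})$.

The three factors belonging to $e$ multiply to

$$
a_e^{-1/2}\cdot a_e^{n_e}\cdot a_e^{-(2n_e+1)/2}\,\varphi(s_e/\sqrt{a_e})=\sqrt{2\pi}\;p_{s_e}(a_e).
$$

Integrating out $a$ is therefore a convolution. By (B), the density of the lengths on our extension is

$$
b_m(2\pi)^{m/2}\int_{\sum_e a_e=1}\ \prod_e p_{s_e}(a_e)\,da
=b_m(2\pi)^{m/2}\,p_{|\ell|}(1)
=b_m(2\pi)^{(m-1)/2}\,\varphi(|\ell|).
$$

The constant depends only on $m$. Taking $n=0$ shows that it equals $1/c_m$. ∎

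**Lemma 2.** *For every $n\ge0$, the graph $S_n$ has law $\Lambda_H^n/c_m$.*

*Proof.* We show by induction that each $n$-extension has density $\varphi(|\ell|)/c_m$.

In the coordinates $s=|\ell|$ and $y=\ell/s$, the measure $\varphi(|\ell|)\,d\ell$ on $(0,\infty)^m$ is $s^me^{-s^2/2}\,ds\,dy$. After normalisation this is the law of $(\sqrt\Gamma,Y)$, which proves the case $n=0$.

Suppose $S_n$ has total length $s$. The probability that the next segment is attached at a position in $du$ on a given edge, and has length in $dw$, is

$$
\frac{du}{s}\,(s+w)\,e^{-((s+w)^2-s^2)/2}\,dw=\frac{\varphi(s+w)}{\varphi(s)}\,du\,dw .
$$

Multiply by $\varphi(s)/c_m$ and apply (S). Each $(n+1)$-extension comes from exactly one grafting on exactly one $n$-extension, so the induction is complete. ∎

We turn to $\mathcal G_k$. A *diagram* is a binary tree with leaves $\rho,x_1,\dots,x_k$, subdivided by distinct labelled vertices $y_1,\dots,y_k$, such that each $y_i$ lies on the path from $\rho$ to $x_i$. Let $\mathcal D_k$ be the finite set of diagrams, up to label-preserving isomorphism. For $D\in\mathcal D_k$, let $\bar D$ be the graph obtained by identifying each $x_i$ with $y_i$ and forgetting all labels except $\rho$.

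In (1), sample further points $v_1,v_2,\dots$ independently from $\mu$. Let $G_n$ be the image in $\mathcal G_k$ of the subtree spanned by $\rho,x_1,\dots,x_k,v_1,\dots,v_n$. Its leaves are labelled $\rho,1,\dots,n$.

**Lemma 3.** *For every $n\ge0$, the graph $G_n$ has law $Z_k^{-1}\sum_{D\in\mathcal D_k}\Lambda_{\bar D}^n$.*

*Proof.* On the right side of (1), the $x_i$ and $v_j$ are $k+n$ independent samples in an ordinary CRT. By (A), together with $\rho$ they span each binary shape with density $\varphi(|\ell|)$.

Integrating $y_i$ against $\lambda_{x_i}$ means summing over the edges on the path from $\rho$ to $x_i$, and cutting the chosen edge at a position given by Lebesgue measure. Do this for $i=1,\dots,k$ in turn. Each subdivided shape with $y_i$ between $\rho$ and $x_i$ for all $i$ arises exactly once. By (S), it has density $Z_k^{-1}\varphi(|\ell|)$.

These shapes are precisely the $n$-extensions of diagrams, each counted once, since the diagram is recovered as the subtree spanned by $\rho,x_1,\dots,x_k$. Identifying $x_i$ with $y_i$ leaves the edges and their lengths unchanged, and turns the $n$-extensions of $D$ into those of $\bar D$. ∎

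## 4. Counting diagrams

Put $K_1^+=K_1$. For $k\ge2$, let $K_k^+$ be $K_k$ with a leaf $\rho$ grafted on a uniformly chosen edge.

**Lemma 4.** *If $D$ is uniform on $\mathcal D_k$, then $\bar D$ and $K_k^+$ have the same law up to isomorphism.*

*Proof.* Both graphs have surplus $k$, one leaf $\rho$, and all other degrees equal to three. We show that each is isomorphic to any given such graph $G$ with probability proportional to $1/|\mathrm{Aut}\,G|$.

*Step 1: there are $2^k$ ways to cut $G$ open.* To *detach* a half-edge $h$ from its vertex $y_h$ is to give it a new endpoint $x_h$ of degree one. An *opening* is a set of half-edges, at distinct vertices of degree three, whose detachment leaves a tree in which each $y_h$ lies on the path from $\rho$ to $x_h$. Each detachment adds one vertex, so an opening has $k$ elements.

We claim that every graph of surplus $k\ge0$, with degrees at most three and a root $\rho$ of degree one, has exactly $2^k$ openings. We use induction on the number of vertices of degree three. If there are none, the graph is a path and its only opening is empty.

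Otherwise, walk from $\rho$ to the first vertex $v$ of degree three. The edge by which we arrive is a bridge, so it cannot be detached. Let $h,h'$ be the other two half-edges at $v$.

- Suppose $v$ lies on no cycle. Then $h$ and $h'$ belong to bridges, and neither can be detached. They lead into two graphs rooted at $v$ and otherwise disjoint, whose surpluses satisfy $k'+k''=k$. An opening is a choice of an opening in each, so there are $2^{k'}2^{k''}=2^k$.

- Suppose $v$ lies on a cycle, which must use $h$ and $h'$. Every opening contains one of them. Indeed, otherwise $v$ would be a branch point of the resulting tree, each detached half-edge would be reattached within one of the two subtrees above $v$, and no cycle through $v$ could form. By definition, an opening cannot contain both. Detaching either one leaves a connected graph of surplus $k-1$ in which $v$ has degree two and automatically lies between $\rho$ and the new leaf. The remaining half-edges form an arbitrary opening of that graph. So there are $2\cdot2^{k-1}=2^k$ openings.

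*Step 2: the law of $\bar D$.* An opening of $G$ with its elements numbered $1,\dots,k$ gives a diagram $D$ and an isomorphism $\bar D\to G$. Conversely, such a pair gives a numbered opening, consisting of the images of the half-edges at $x_1,\dots,x_k$. These maps are mutually inverse, because a tree with labelled leaves has no nontrivial automorphism. Hence

$$
\#\{D\in\mathcal D_k:\bar D\cong G\}=\frac{2^k\,k!}{|\mathrm{Aut}\,G|}.
$$

*Step 3: the law of $K_k^+$.* For $k=1$, the only possible $G$ is the lollipop. Let $k\ge2$.

The number $\alpha=2^{\mathrm{loops}(K)}\prod_e\mathrm{mult}(e)!$ counts the automorphisms of $K$ that fix every vertex. So $K$ has $(2k-2)!\,\alpha/|\mathrm{Aut}\,K|$ distinct vertex-labelled versions, and (2) gives $\mathbb P(K_k\cong K)\propto1/|\mathrm{Aut}\,K|$.

Since $k\ge2$, the neighbour of $\rho$ in $G$ carries no loop. Thus $G$ is obtained by grafting $\rho$ on an edge $e$ of a cubic graph $K$. The pair $(K,e)$ is unique up to isomorphism, and $\mathrm{Aut}\,G$ is isomorphic to the stabiliser of the unoriented edge $e$ in $\mathrm{Aut}\,K$. By the orbit–stabiliser formula,

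$$
\mathbb P(K_k^+\cong G)\ \propto\ \frac{|\text{orbit of }e|}{|\mathrm{Aut}\,K|}=\frac1{|\mathrm{Aut}\,G|}.\qquad∎
$$

## 5. Proof of the theorem

**The marginals agree.** Take $H=K_k$. By Lemmas 1 and 2, both $R_n$ and $S_n$ have law proportional to $\mathbb E\,\Lambda^n_{K_k}$. By Lemmas 3 and 4, $G_n$ has law proportional to $\mathbb E\,\Lambda^n_{K_k^+}$.

For $k=1$ these measures coincide. For $k\ge2$, rename the leaves $\rho,1,\dots,n$ as $1,\dots,n+1$. Grafting $\rho$ and then $n$ more leaves is the same as grafting $n+1$ leaves, so

$$\mathbb E\,\Lambda^n_{K_k^+}=\frac{1}{3k-3}\,\mathbb E\,\Lambda^{n+1}_{K_k}.$$

Proportional probability measures are equal. Hence, for all $n\ge0$,

$$
G_n\overset d=R_n\overset d=S_n\quad(k=1),\qquad\qquad G_n\overset d=R_{n+1}\overset d=S_{n+1}\quad(k\ge2). \tag{3}
$$

**The spaces agree.** Each of these finite graphs embeds isometrically in its ambient space, because the rest of that space consists of trees attached at single points. By (3), the infinite array of distances between the numbered leaves therefore has the same law in all three constructions.

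The spaces $\mathcal G_k$ and $\mathrm{Glue}(K_k)$ are compact, and their measures have full support. So, almost surely, the numbered leaves are dense and their empirical measures converge weakly to the mass measure. Each space is thus the Gromov–Hausdorff–Prokhorov limit of its first $N$ numbered leaves with the uniform measure. This limit is a measurable function of the distance array, so the two spaces have the same law.

For $n\le N$, the quantity $\sup_{z\in S_n}d(z,\{1,\dots,N\})$ is a function of $S_N$, and it is nonincreasing in $N$. By (3) it has the same law as the corresponding quantity for $R_N$, which tends to zero as $N\to\infty$. Hence the tips are almost surely dense in $\mathrm{Stick}(K_k)$, and this space is also the completion of its numbered leaves. Compactness, convergence of the empirical measures and equality in law now all follow from the equality in law of the distance arrays.

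**The decomposition.** Couple $\mathcal G_k$ and $\mathrm{Glue}(K_k)$ so that they are isomorphic as metric measure spaces. An isomorphism preserves the core, the kernel, and the vertex and edge trees, so we may read these off in $\mathrm{Glue}(K_k)$.

Let $k\ge2$. The ends of each $T_e$ are distinct leaves of $T_e$, and have mass zero. So the kernel is $K_k$, the vertex trees are single points of mass zero, and the edge trees are the $T_e$.

The formula in (A) is symmetric in all $n+1$ leaves. Therefore, in a CRT, the distance arrays of $(\rho,v_1,v_2,\dots)$ and $(v_1,v_2,v_3,\dots)$ have the same law. Recovering the space from the array as above gives the familiar identity

$$(\mathcal T,\mu,\rho,v_1)\overset d=(\mathcal T,\mu,v_1,v_2).$$

So the ends of each $T_e$ are distributed as two independent samples, and in particular they may be swapped. The law (2) is invariant under renumbering the vertices, and the pairs $(X_e,T_e)$ are exchangeable. Random numbering, ordering and orientation therefore leave the joint law unchanged. This proves (a)–(e).

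**The lengths.** By (A) with $n=1$ and scaling, the distances between the ends of the $T_e$, measured in $T_e$, have the form $(\xi_e\sqrt{X_e})$. The proof of Lemma 1, with $n=0$, shows that this vector has density $\varphi(|\ell|)/c_m$. As seen in Lemma 2, that is the density of $(\sqrt\Gamma\,Y_e)$. This proves (f).

For $k=1$, the same density with $m=2$ shows that the cycle length has density

$$
\frac1{c_2}\int_0^\infty\varphi(u+w)\,dw=\frac1{c_2}\,e^{-u^2/2},\qquad u>0.
$$

This is the law of $|N(0,1)|$. ∎

## 6. Two remarks

**Self-similarity of the CRT.** Let $H$ be the star with three labelled leaves. Its $n$-extensions are all the binary trees with $n+3$ labelled leaves. Comparing Lemma 1 with (A) shows that $\mathrm{Glue}(H)$ is a CRT marked at its root and two sampled points. This recovers the tree form of Aldous's recursive self-similarity [5], and with it Corollary 9 of [1].

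**A check on the constants.** A diagram has $3k-1$ edges, so taking total masses in Lemma 3 gives $Z_k=|\mathcal D_k|\,c_{3k-1}$. We have $|\mathcal D_1|=1$, $|\mathcal D_2|=5$, $c_2=\sqrt{\pi/2}$ and $c_5=1/3$. Hence

$$\mathbb E\int_0^1\mathbf e=\sqrt{\pi/8},\qquad\mathbb E\Big[\Big(\int_0^1\mathbf e\Big)^2\Big]=\frac5{12},$$

which are the known first two moments of the Brownian excursion area [8].

## References

1. L. Addario-Berry, N. Broutin and C. Goldschmidt, Critical random graphs: limiting constructions and distributional properties, *Electron. J. Probab.* 15 (2010), 741–775. arXiv:0908.3629.
2. L. Addario-Berry, N. Broutin and C. Goldschmidt, The continuum limit of critical random graphs, *Probab. Theory Related Fields* 152 (2012), 367–406.
3. L. Addario-Berry and C. Goldschmidt, Scaling limits of random graphs, arXiv:2410.13152 (2024).
4. D. Aldous, The continuum random tree III, *Ann. Probab.* 21 (1993), 248–289.
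5. D. Aldous, Recursive self-similarity for random trees, random triangulations and Brownian excursion, *Ann. Probab.* 22 (1994), 527–545.
6. O. Bodini, D. Gardy and A. Jacquot, Asymptotics and random sampling for BCI and BCK lambda terms, *Theoret. Comput. Sci.* 502 (2013), 227–238.
7. C. Goldschmidt, B. Haas and D. Sénizergues, Stable graphs: distributions and line-breaking construction, *Ann. H. Lebesgue* 5 (2022), 841–904. arXiv:1811.06940.
8. S. Janson, Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas, *Probab. Surv.* 4 (2007), 80–145.
9. S. Janson, D. E. Knuth, T. Łuczak and B. Pittel, The birth of the giant component, *Random Structures Algorithms* 4 (1993), 233–358.
10. J.-F. Le Gall, The uniform random tree in a Brownian excursion, *Probab. Theory Related Fields* 96 (1993), 369–383.
11. T. Łuczak, B. Pittel and J. C. Wierman, The structure of a random graph at the point of the phase transition, *Trans. Amer. Math. Soc.* 341 (1994), 721–748.
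12. G. Miermont, Tessellations of random maps of arbitrary genus, *Ann. Sci. Éc. Norm. Supér.* 42 (2009), 725–781.
13. J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Math. 1875, Springer, 2006.
14. N. Zeilberger, Linear lambda terms as invariants of rooted trivalent maps, *J. Funct. Programming* 26 (2016), e21. arXiv:1512.06751.
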